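\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}

\title{Ad-Supported Platforms When Ads Can Outweigh Content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{IJK} characterize how a platform screens consumers through content access and advertising, assuming that no ad is annoying enough to outweigh any item of content. We solve their problem without this assumption, for an arbitrary type distribution. If consumers can discard content, the optimal mechanism is deterministic, and two explicit cutoffs per item determine who receives it and who sees it with an ad. If consumption is contractible, the menu may also need one free lottery and contracts that pay low types. We then treat the case they leave open, free disposal with attention costs. We characterize the optimum for finitely many types and approximate it, with an explicit error bound, for every distribution. In both cases in which we use lotteries, the deterministic problem is NP-hard even with uniform types.
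\end{abstract}

\section{Introduction}

A platform that sells content and shows ads can separate its customers in two ways: it can withhold content, and it can make content less pleasant to consume. \citet{IJK}, hereafter IJK, show how to combine the two. In their main theorem, consumers with negative virtual values receive the lowest-quality items, each with an ad, and receive more items as their type rises. Consumers with positive virtual values receive every item and see fewer ads as their type rises.

That theorem assumes that the quality of the worst item is at least the nuisance of the most annoying ad. IJK describe this assumption as crucial. It can fail as soon as a platform hosts one short clip and one long commercial. What happens then depends on whether consumption can be enforced. If it can, a contract may be worth less to higher types, and participation need not bind at the bottom. If it cannot, consumers skip items that are not worth their ads, which limits the ads that each item can carry. A further difficulty arises when consumption takes attention, because a consumer may then pick another type's contract and consume only part of it. IJK solve this last problem in two special cases and leave the general case open.

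In this paper, we allow arbitrary items, ads, and type distributions. Our first main result (Theorem~\ref{thm:main}) gives the optimal mechanism in closed form when attention is costless, as in IJK's baseline model. Under free disposal, each item is withheld from low types, shown with an ad to middle types, and shown ad-free to high types. Thus IJK's monotonicity conclusions hold without their assumption. Their conclusion that low types receive the lowest-quality items does not: the platform may release items in any order. Under contractible consumption, that conclusion survives but pricing changes. An interval of types is pooled on a free contract, and the types below it are paid to watch ads. We also give a necessary and sufficient condition for IJK's own mechanism to remain optimal in this regime.

Our second main result (Theorem~\ref{thm:attention}) covers free disposal with attention costs. We identify exactly which allocations withstand double deviations and show that the platform can always put its most annoying ads on its best items. With finitely many types, optimal mechanisms are characterized by virtual values that are concave, rather than linear, in net quality. For any distribution, a linear program with $K$ types comes within $O(1/K)$ of the optimum.

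IJK consider deterministic mechanisms, and one would like a deterministic solution as explicit as theirs in every case. Proposition~\ref{prop:hard} shows that this is too much to ask unless $\mathrm P=\mathrm{NP}$. The deterministic problem is NP-hard under contractible consumption. It is also NP-hard under free disposal with attention costs, even when IJK's assumptions on items, ads, and types all hold.

\section{Related Literature}

\paragraph{Monopoly Screening.}
The model builds on \citet{MR} and \citet{Myerson}. We price each increment of quality separately, which is the demand-profile or upgrades method of \citet{Wilson} and \citet{JM}. \citet{Yang} separates the choice of a menu from its pricing in a general environment in which higher types value every allocation more. That property fails here when net quality is negative. Pooling at zero rent in the middle of the type space is familiar from work on countervailing incentives \citep{LS,Jullien,LW}, and \citet{PY} obtain such a region by balancing goods whose values move in opposite directions with the type. We borrow these ideas for pricing. Our contribution in Section~\ref{sec:main} is the resulting allocation of items and ads.

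Reading virtual values off Lagrange multipliers follows \citet{CDW}. \citet{CS} show, in general environments, that deterministic design can be NP-hard when randomized design is a linear program. Our hardness results need only a single uniformly distributed type.

\paragraph{Ad-Supported Platforms.}
The closest paper is IJK, from which we take the model and the notion of virtual advertising profit. Under their net-quality assumption, they note that irregular and discrete distributions can be handled. Without it, they observe that the binding participation constraint can move, and their Appendix~S5 gives a three-item example in which free disposal reverses their matching. With attention costs and free disposal, they adapt an approach of \citet{CFS} to solve two cases. One has plentiful, identical, harmless ads (their Proposition~S2). The other has equally annoying ads and two types, the lower with a negative virtual value (their Proposition~S3).

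Other recent papers extend the problem in different directions. \citet{Param} allows two-dimensional types with one good and one ad. \citet{JXF} let a platform choose a costly quality and an ad intensity for each consumer, and they keep effective quality nonnegative. Neither paper matches heterogeneous items and ads.

\section{Model}

\paragraph{Items and Ads.}
There are $I$ items with qualities $0\le q_1\le\dots\le q_I$, and $J$ ads. Ad $j$ has revenue $r_j\ge0$ and nuisance $d_j\ge0$. The symbol $\emptyset$ means no ad, with $r_\emptyset=d_\emptyset=0$. A \emph{pair} $e=(i,j)$ consists of an item and either an ad or $\emptyset$. It has net quality $x_e=q_i-d_j$ and revenue $r_e=r_j$.

\paragraph{Contracts.}
A \emph{plan} is a set of pairs that uses each item and each ad at most once. We write $X$, $R$, and $N$ for its total net quality, total ad revenue, and number of pairs. A \emph{contract} is a lottery over plans together with a price $T\in\mathbb R$. For a lottery, $X$, $R$, and $N$ denote expectations.

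\paragraph{Consumers.}
A consumer privately knows her type $\theta\in(0,1]$, which has an arbitrary nondegenerate distribution $F$. Consuming pair $e$ gives her $\theta x_e-a$, where $a\ge0$ is an attention cost. Her payoff is the sum of these terms minus $T$. Under \emph{contractible consumption}, she consumes the whole realized plan. Under \emph{free disposal}, she sees the realized plan and consumes the pairs with $\theta x_e\ge a$. The platform earns $T$ plus the ad revenue of the consumed pairs.

\paragraph{Mechanism Design.}
A mechanism measurably assigns a contract to each type, so that every type prefers her contract to all the others (IC) and to a payoff of zero (IR). It is \emph{deterministic} if it uses no proper lottery. The platform maximizes expected revenue. We impose IC and IR on all of $(0,1]$. This costs nothing, because types in an $F$-null set can be given their favorite option from the closure of the menu, with the empty contract added.

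\subsection{Discussion of Assumptions}

IJK's Theorem~1 assumes $a=0$ and
\begin{equation}\label{NQ}
q_i\ge d_j\quad\text{for all items $i$ and ads $j$.}\tag{NQ}
\end{equation}
It also assumes that $F$ is \emph{regular}: it has a positive density $f$ on $[0,1]$, and $v(\theta)=\theta-(1-F(\theta))/f(\theta)$ is continuous and strictly increasing. We assume neither \eqref{NQ} nor regularity. We allow lotteries, and Section~\ref{sec:det} examines their role.

\section{Optimal Mechanism}\label{sec:main}

Throughout this section, $a=0$. Call a pair \emph{admissible} if consumption is contractible or $x_e\ge0$. Under free disposal, every type discards exactly the inadmissible pairs. In both regimes, therefore, the platform may use only admissible pairs and treat them as consumed. Let $A_i$ be the set of ads admissible with item $i$, and put $A_0=\emptyset$. Then $A_0\subseteq A_1\subseteq\dots\subseteq A_I$.

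\subsection{Greedy Plans}

Suppose the platform values a unit of net quality at $\lambda$. The virtual advertising profit of ad $j$ is then $\rho_\lambda(j)=r_j-\lambda d_j$.

\begin{definition}
For $\lambda\ne0$, the \emph{greedy plan} treats the items in the order $1,\dots,I$. Item $i$ takes the unused ad in $A_i$ with the highest $\rho_\lambda(j)$, provided that $\rho_\lambda(j)\ge\max\{0,-\lambda q_i\}$. Ties go to the lowest index. An item that takes no ad is allocated ad-free if $\lambda>0$ and withheld if $\lambda<0$.
\end{definition}

When all pairs are admissible, this is IJK's negative assortative rule. In general, the fate of each item is governed by two numbers. For $k\le i$, consider the ads $j\in A_i\setminus A_{k-1}$, and let
\begin{align*}
\ell_{ik}&=\text{the $(i-k+1)$-th smallest value of } -r_j/(q_i-d_j)^+,\\
u_{ik}&=\text{the $(i-k+1)$-th largest value of } r_j/d_j.
\end{align*}
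Here $r/0=+\infty$ for all $r\ge0$, and $\ell_{ik}=u_{ik}=0$ if there are fewer than $i-k+1$ such ads. Define
\[
\ell_i=\min_{k\le i}\ell_{ik}\le0,\qquad u_i=\max_{k\le i}u_{ik}\ge0.
\]

\begin{lemma}\label{lem:greedy}
The greedy plan maximizes $\lambda X+R$ over admissible plans. It withholds item $i$ if $\lambda<\ell_i$, attaches an ad to it if $\ell_i\le\lambda\le u_i$, and allocates it ad-free if $\lambda>u_i$. If $i\ge2$ and $A_{i-1}=A_i$, then $\ell_{i-1}\le\ell_i$.
\end{lemma}

\subsection{Upgrades and Downgrades}

The greedy plan can change only at $\lambda=0$ and where one of the functions $\rho_\lambda(j)$, $\rho_\lambda(j)+\lambda q_i$, or $\rho_\lambda(j)-\rho_\lambda(j')$ changes sign. These $O(IJ+J^2)$ points cut the line into open intervals. We call the plans on these intervals \emph{rungs} and order them by $\lambda$.

The \emph{step} between two adjacent rungs has a \emph{cost} $c$, the point that separates their intervals. Both rungs maximize $cX+R$, and the higher rung is optimal for larger $\lambda$. Hence the step raises $X$ by some $\Delta\ge0$ and lowers $R$ by $c\Delta$.

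The lowest rung minimizes $X$ and the highest maximizes it. Because the empty plan has $X=0$, there are two cases.
\begin{itemize}
\item The lowest rung has $X=0$. We call it the \emph{free rung} and set $z=-\infty$. This is always the case under free disposal or \eqref{NQ}.
\item Exactly one step leads from $X<0$ to $X\ge0$. We let $z$ be its cost. The \emph{free rung} is the lottery over its two ends that has $X=0$. We insert this rung, which splits the step into two steps of cost $z$.
\end{itemize}
Steps above the free rung are \emph{upgrades}, and steps below it are \emph{downgrades}. None of these objects depends on $F$.

The distribution enters through a monopoly problem and a monopsony problem:
\[
\pi^+(c)=\max_{p\ge c}\,(p-c)\Pr(\theta\ge p),\qquad
\pi^-(c)=\max_{p\le c}\,(c-p)\Pr(\theta\le p).
\]
Let $p^+(c)$ be the smallest solution of the first and $p^-(c)$ the largest solution of the second. For $c=\pm\infty$, set $p^+(c)=p^-(c)=c$. Both functions are nondecreasing, and $p^-(c)<p^+(c)$ for finite $c$ (see Appendix~\ref{app:price}). Put $\theta^0=p^+(0)$.

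\subsection{Characterization of the Optimal Mechanism}

\begin{lemma}\label{lem:price}
The following mechanism is optimal. The free rung has price zero. Each upgrade $k$ adds $p^+(c_k)\Delta_k$ to the price and is taken by the types $\theta\ge p^+(c_k)$. Each downgrade $k$ subtracts $p^-(c_k)\Delta_k$ from the price and is taken by the types $\theta\le p^-(c_k)$. If $R^{\mathrm{free}}$ is the ad revenue of the free rung, the platform earns
\begin{equation}\label{eq:value}
R^{\mathrm{free}}+\sum_{\text{upgrades}}\Delta_k\,\pi^+(c_k)+\sum_{\text{downgrades}}\Delta_k\,\pi^-(c_k).
\end{equation}
\end{lemma}

The idea of the proof is that any mechanism sells each positive unit of net quality to an upper set of types and buys each negative unit from a lower set. No unit can earn more than its monopoly or monopsony profit. Because costs rise from step to step, these profits can all be earned at once. Combining the two lemmas gives our first main result.

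\begin{theorem}\label{thm:main}
Let $a=0$. For all items, ads, and type distributions, and in either consumption regime, the optimal mechanism of Lemma~\ref{lem:price} has the following properties.
\begin{enumerate}
\item Each type $\theta\ge p^+(z)$ receives a greedy plan. Item $i$ is withheld if $\theta<p^+(\ell_i)$, carries an ad if $p^+(\ell_i)\le\theta<p^+(u_i)$, and is ad-free if $\theta\ge p^+(u_i)$.

Among these types, those below $\theta^0$ see an ad on every item they receive, and their set of items expands with $\theta$. The others receive all items, and the set of items that carry ads shrinks with $\theta$.
\item Types with $p^-(z)<\theta<p^+(z)$ receive the free rung, pay nothing, and obtain zero surplus.
\item Types $\theta\le p^-(z)$ exist only if $z>0$. They are paid a positive amount and receive all items. Item $i$ carries an ad if and only if $\theta\le p^-(u_i)$.
\item Within each group of items that have the same admissible ads, every plan used allocates the lowest-quality ones.
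\end{enumerate}
Under free disposal, Part 1 covers every type, so the mechanism is deterministic. Under contractible consumption, all items form one group in Part 4.
\end{theorem}

Under free disposal, an increase in any $r_j$ weakly lowers every $\ell_i$ and weakly raises every $u_i$. Thus a single more lucrative ad can only widen access to each item and postpone its ad-free version.

If $F$ is regular, then $\theta\ge p^+(c)$ if and only if $v(\theta)\ge c$, so almost every type in Part 1 receives the greedy plan at $\lambda=v(\theta)$. Under \eqref{NQ}, Theorem~\ref{thm:main} therefore reduces to IJK's theorem. Up to ties, IJK's mechanism gives \emph{every} type the greedy plan at $v(\theta)$, with all pairs admissible, and leaves her the rent $\int_0^\theta X(t)\dd t$. We can say exactly when this prescription is right.

\begin{corollary}\label{cor}
Let $F$ be regular and consumption contractible. IJK's mechanism is optimal if $z\le v(0)$, and it violates IR otherwise.
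\end{corollary}

The condition says that the plan meant for the lowest types has nonnegative \emph{total} net quality. This single inequality replaces the $IJ$ inequalities in \eqref{NQ}. The next two examples show what changes beyond IJK's range.

\begin{example}[Paying for attention]\label{ex:pay}
Let $F$ be uniform and consumption contractible. There is one item with $q=1$ and one ad with $d=2$ and $r=1$. Then $z=1/2$, $p^-(z)=1/4$, and $p^+(z)=3/4$. Types up to $1/4$ are paid $1/4$ to consume the item with the ad. Types from $3/4$ up pay $3/4$ for the item alone. The rest receive the item for free and see the ad with probability $1/2$. Revenue is $1/2+1/16+1/16=5/8$.

A deterministic mechanism gives the item with the ad to types below some $s$, the item alone to types above some $t\ge s$, and nothing to the rest. It earns at most $s(1-s)+t(1-t)\le1/2$.
\end{example}

\begin{example}[Any order of access]
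Let $F$ be uniform, assume free disposal, and let $0=q_0<q_1<\dots<q_I$. Take any $t_1,\dots,t_I\in(0,1/2)$. Choose $I$ ads with $q_{i-1}<d_i<q_i$ and $r_i=(1-2t_i)(q_i-d_i)$. Then $A_i\setminus A_{k-1}=\{k,\dots,i\}$, so $\ell_{ik}\ge\ell_{ii}=2t_i-1$. Hence item $i$ goes exactly to the types $\theta\ge t_i$. Items can thus be released in any order, including best first.
\end{example}

\begin{remark}
The proof of Lemma~\ref{lem:price} uses only that the rungs maximize $\lambda X+R$ over a finite set of plans that includes the empty plan. It therefore also solves the contractible problem with $a>0$. One replaces $R$ by $R-aN$, takes as rungs the maximum-weight matchings for this objective, and reduces each price by $aN$.
\end{remark}

\section{Free Disposal with Attention Costs}

Now let $a>0$ and assume free disposal. A lottery matters only through the probabilities $y_e$ with which it contains each pair. By the Birkhoff--von Neumann theorem, the attainable vectors are the $y\ge0$ that give each item and each ad total probability at most one.

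Call $y$ \emph{obedient} for type $\theta$ if $y_e=0$ whenever $\theta x_e<a$. We may restrict attention to obedient allocations, because deleting the pairs that a type discards only makes her contract less attractive to others. The gain of type $s$ from being able to discard part of $y$ is
\[
L(s,y)=\sum_e y_e\,(a-sx_e)^+ .
\]

\begin{lemma}\label{lem:impl}
An obedient allocation rule $y(\cdot)$ is part of a mechanism if and only if $X(\cdot)$ is nondecreasing and
\begin{equation}\label{eq:impl}
L(s,y(\theta))\le\int_s^\theta[X(\theta)-X(t)]\dd t\qquad\text{for all }0<s<\theta\le1.
\end{equation}
The highest prices that implement it are $T(\theta)=\theta X(\theta)-aN(\theta)-\int_0^\theta X(t)\dd t$.
\end{lemma}

IJK's two special cases are solved by ignoring double deviations and checking them afterward. In general they bind, and we must keep them in the problem. Take types $\theta_1\le\dots\le\theta_K$ with weights $f_k>0$. Put $\delta_k=\theta_{k+1}-\theta_k$ for $k<K$ and $\delta_K=0$. For obedient vectors $y^1,\dots,y^K$ with totals $X_k,R_k,N_k$, define
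\[
T_k=\theta_kX_k-aN_k-\sum_{l<k}\delta_lX_l .
\]
\emph{Program (P)} maximizes $\sum_kf_k(T_k+R_k)$ over these vectors, subject to $X_1\le\dots\le X_K$ and
\begin{equation}\label{eq:C}
L(\theta_h,y^k)\le\sum_{l=h}^{k-1}\delta_l\,(X_k-X_l)\qquad\text{for all }h<k.
\end{equation}
It is a linear program of size polynomial in $I$, $J$, and $K$. Given multipliers $\mu_{hk}\ge0$ on \eqref{eq:C}, define the concave functions
\[
\psi_k(x)=\hat v_k\,x-a-\frac1{f_k}\sum_{h<k}\mu_{hk}\,(a-\theta_hx)^+,
\]
where
\[
\hat v_k=\theta_k-\frac{\delta_k}{f_k}\Big(\sum_{l>k}f_l+\sum_{h\le k<l}\mu_{hl}\Big)+\frac1{f_k}\sum_{h<k}\mu_{hk}(\theta_k-\theta_h).
\]

\begin{theorem}\label{thm:attention}
Assume free disposal and $a>0$, with arbitrary items and ads.
\begin{enumerate}
\item For every $F$, there is an optimal mechanism in which every plan is sorted: if it contains $(i,j)$ and $(i',j')$ with $q_i<q_{i'}$, then $d_j\le d_{j'}$.
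\item Let $F$ put mass $f_k$ on each of $\theta_1<\dots<\theta_K$. Obedient lotteries $y^1,\dots,y^K$ are part of an optimal mechanism if and only if they satisfy \eqref{eq:C} and there are $\mu_{hk}\ge0$, equal to zero where \eqref{eq:C} is slack, such that every plan used for $\theta_k$ maximizes
\[
\sum_{e\text{ in the plan}}[\,r_e+\psi_k(x_e)\,]
\]
among the plans obedient for $\theta_k$. The prices are $T_1,\dots,T_K$.
\item For every $F$ and $K$, solve (P) with weights $1/K$ on the quantiles of $F$ of orders $1/K,2/K,\dots,1$. The resulting menu yields a mechanism whose revenue under $F$ is within $(\sum_iq_i+\sum_jr_j)/K$ of the optimum.
\end{enumerate}
\end{theorem}

When all multipliers vanish, $\hat v_k$ is the usual discrete virtual value, and Part 2 is pointwise maximization of virtual surplus. A positive $\mu_{hk}$ penalizes the pairs that type $\theta_h$ would discard from the contract of type $\theta_k$. The same force explains Part 1. Sorting evens out net quality across pairs, which leaves a deviating consumer less to gain from discarding.

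\section{Deterministic Mechanisms}\label{sec:det}

Under free disposal with $a=0$, lotteries have no value. In the other two cases we have studied, ruling them out makes the problem hard.

\begin{proposition}\label{prop:hard}
Let $F$ be uniform. Given rational primitives and a rational target, it is NP-hard to decide whether some deterministic mechanism earns at least the target. This holds
\begin{enumerate}
\item under contractible consumption with $a=0$, and
\item under free disposal with $a>0$, even if \eqref{NQ} holds.
\end{enumerate}
\end{proposition}

Part 2 concerns the general problem that IJK leave open, under their own assumptions. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time rule based on sorting and cutoffs solves it.

Under contractible consumption, the loss from giving up the lottery does not grow with the number of items and ads.

\begin{proposition}\label{prop:round}
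Let consumption be contractible and $a=0$. Let $\beta$ be the largest of the numbers $q_i$, $d_j$, and $r_j$. For every $F$, some deterministic mechanism earns at least \eqref{eq:value} minus $\beta$.
\end{proposition}

\section{Conclusion}

IJK's description of content access and ad exposure largely survives when ads can outweigh content. Free disposal changes which items low types receive, and contractible consumption changes who pays whom. With attention costs and free disposal, our characterization of the optimum is exact for finitely many types. For a continuum of types we obtain existence, sorting, and an approximation, but no closed form. We have also kept types one-dimensional, and separate private information about ad aversion remains to be studied with many items and ads.

\appendix
\begin{center}\LARGE\textbf{Appendix}\end{center}

We write $U(\theta)$ for the payoff of type $\theta$ and use the standard envelope characterization \citep{Myerson}: the inequalities $U(s)\ge U(\theta)+(s-\theta)X(\theta)$ hold for all $s,\theta$ if and only if $X$ is nondecreasing and $U(\theta)-U(s)=\int_s^\theta X(t)\dd t$ for all $s,\theta$.

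\section{Proofs for Section~\ref{sec:main}}

\subsection{Proof of Lemma~\ref{lem:greedy}}

Put $b_i=\max\{0,-\lambda q_i\}$, so that $b_1\le\dots\le b_I$. Given the pairs that carry ads, it is best to allocate all other items if $\lambda>0$ and none if $\lambda<0$. The objective is then
\[
\sum_i(\lambda q_i)^++\sum_{(i,j):\,j\ne\emptyset}[\rho_\lambda(j)-b_i].
\]

We use an exchange argument of the kind familiar for convex bipartite graphs \citep{Glover}. Suppose an optimal plan agrees with the greedy plan on items $1,\dots,i-1$. If the greedy plan gives item $i$ no ad, any available ad would add a negative term, so the plans also agree on $i$. If the greedy plan gives item $i$ ad $j$ and the optimal plan does not, change the optimal plan as follows.
\begin{itemize}
\item If $j$ is unused, attach it to $i$, replacing any ad there.
\item If $j$ is attached to $i'>i$ and $i$ has no ad, move $j$ to $i$.
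\item If $j$ is attached to $i'>i$ and $i$ has an ad, exchange the two ads. This is admissible because $A_i\subseteq A_{i'}$.
\end{itemize}
None of these changes lowers the objective. By induction, the greedy plan is optimal.

Next fix $i$, and call ad $j$ \emph{good} if $\rho_\lambda(j)\ge b_i$. For $k\le i$, let $g_k$ be the number of good ads in $A_k\setminus A_{k-1}$. Let $n_k$ be the number of unused good ads in $A_k$ when item $k$ is reached. Because $b_k\le b_i$, item $k$ takes a good ad whenever $n_k\ge1$. Hence $n_k=(n_{k-1}-1)^++g_k$ with $n_0=0$. This is the queueing recursion of \citet{Lindley}, and induction gives
\[
n_i=\max_{k\le i}\,[\,g_k+\dots+g_i-(i-k)\,].
\]
Item $i$ takes an ad exactly when $n_i\ge1$, that is, when for some $k\le i$ the set $A_i\setminus A_{k-1}$ contains at least $i-k+1$ good ads. For $\lambda<0$, ad $j$ is good if and only if $\lambda\ge-r_j/(q_i-d_j)^+$, so the condition reads $\lambda\ge\ell_i$. For $\lambda>0$, it is good if and only if $\lambda\le r_j/d_j$, so the condition reads $\lambda\le u_i$.

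Finally, suppose $A_{i-1}=A_i$ and item $i-1$ is withheld. Then every unused ad in $A_i$ has $\rho_\lambda(j)<b_{i-1}\le b_i$, so item $i$ is withheld too. Thus $\ell_{i-1}\le\ell_i$. \qed

\subsection{Proof of Lemma~\ref{lem:price}}\label{app:price}

\paragraph{Prices.}
The objectives that define $\pi^+$ and $\pi^-$ are nonnegative and upper semicontinuous on their domains, and they vanish for large $|p|$. So $p^+$ and $p^-$ are well defined.

Write $D(p)=\Pr(\theta\ge p)$. Suppose $c<c'$ but $p'=p^+(c')<p=p^+(c)$. Both prices are feasible at both costs. Since $p$ is the smallest maximizer at $c$, we have $(p-c)D(p)>(p'-c)D(p')$. Since $D(p)\le D(p')$, this strict inequality persists when $c$ is replaced by $c'$, which contradicts the optimality of $p'$. So $p^+$ is nondecreasing, and by symmetry so is $p^-$.

We have $p^-(c)\le c\le p^+(c)$. If all three were equal, then $\pi^+(c)=\pi^-(c)=0$, and $F$ would be concentrated at $c$. Hence $p^-(c)<p^+(c)$.

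\paragraph{Feasibility.}
Climbing a step with unit price $p_k$ changes the payoff of type $\theta$ by $(\theta-p_k)\Delta_k$. Unit prices are nondecreasing from the lowest step to the highest, so every type is assigned a favorite rung. The free rung gives a payoff of zero, so IR holds. Each type who takes upgrade $k$ adds $(p_k-c_k)\Delta_k$ to revenue, and each type who takes downgrade $k$ adds $(c_k-p_k)\Delta_k$. Revenue therefore equals \eqref{eq:value}.

\paragraph{Upper Bound.}
Let $c(w)$ be the cost of the step that covers net quality $w$. Let $\Phi(X)=R^{\mathrm{free}}-\int_0^Xc(w)\dd w$, where integrals are oriented. This function interpolates the rungs linearly. The two ends of step $k$ maximize $c_kX+R$, so every admissible lottery has $R\le\Phi(X)$.

Take any mechanism. Then $X(\cdot)$ is nondecreasing. Whenever the sets below are nonempty, define
\[
m(w)=\inf\{\theta:X(\theta)>w\}\ \text{ for }w>0,\qquad
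m(w)=\sup\{\theta:X(\theta)<w\}\ \text{ for }w<0.
\]
Apply the envelope formula and IR from the point at which $X$ changes sign, or from the relevant end of the type space if it does not. This gives
\begin{align*}
U(\theta)&\ge\int_0^\theta X(t)^+\dd t=\int_0^{X(\theta)}[\theta-m(w)]\dd w&&\text{if }X(\theta)\ge0,\\
U(\theta)&\ge\int_\theta^1(-X(t))^+\dd t=\int_{X(\theta)}^0[m(w)-\theta]\dd w&&\text{if }X(\theta)<0.
\end{align*}
In both cases, $T(\theta)=\theta X(\theta)-U(\theta)\le\int_0^{X(\theta)}m(w)\dd w$. Add $R\le\Phi(X)$ and take expectations. Revenue is at most
\begin{equation}\label{eq:layer}
R^{\mathrm{free}}+\int_{w>0}[m(w)-c(w)]\Pr(X(\theta)>w)\dd w+\int_{w<0}[c(w)-m(w)]\Pr(X(\theta)<w)\dd w,
\end{equation}
where an empty event contributes zero. Since $\Pr(X(\theta)>w)\le\Pr(\theta\ge m(w))$ and $\pi^+\ge0$, the first integrand is at most $\pi^+(c(w))$. Likewise, the second is at most $\pi^-(c(w))$. Hence \eqref{eq:layer} is at most \eqref{eq:value}. \qed

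\subsection{Proof of Theorem~\ref{thm:main}}

Every finite $\ell_i$ and $u_i$ is the cost of a step. By Lemma~\ref{lem:greedy}, a greedy rung contains item $i$ if and only if its interval lies above $\ell_i$. It contains the item ad-free if and only if its interval lies above $u_i$.

Let $\theta\ge p^+(z)$. This type takes no downgrade, and she takes the upgrade of cost $z$ if there is one, so her rung is greedy. She is above every step of cost $c\le z$, and these steps have $p^+(c)\le\theta$. Hence, for every step, she is above it if and only if $\theta\ge p^+(c)$. This gives the cutoffs in Part 1. The rest of Part 1 follows from $p^+(\ell_i)\le\theta^0\le p^+(u_i)$.

Types with $p^-(z)<\theta<p^+(z)$ take no step, which gives Part 2.

Let $\theta\le p^-(z)$. Then $0<\theta\le p^-(z)\le z$. This type takes the downgrade of cost $z$, which has positive size, and every downgrade she takes has a unit price of at least $\theta$. So she is paid. She is below a step if and only if $\theta\le p^-(c)$, because the steps of cost $c\ge z$ also satisfy this inequality. Since $p^-(\ell_i)\le0<\theta$, she receives every item, and Part 3 follows.

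Every plan used is greedy, so Part 4 follows from the last claim of Lemma~\ref{lem:greedy}. \qed

\subsection{Proof of Corollary~\ref{cor}}

On $[0,1]$, the derivative of $(p-c)(1-F(p))$ is $f(p)(c-v(p))$. So $\theta\ge p^+(c)$ if and only if $v(\theta)\ge c$, and $p^+(c)=0$ for finite $c\le v(0)$.

If $z\le v(0)$, all types fall under Part 1 of Theorem~\ref{thm:main}, and the two mechanisms have the same $X$ and $R$ almost everywhere. In our mechanism, types near zero pay nothing, so $U(\theta)=\int_0^\theta X(t)\dd t$. Rents and revenues therefore agree. IJK's mechanism satisfies IC and IR because its $X$ is nondecreasing and nonnegative, so it is optimal.

If $z>v(0)$, IJK's mechanism gives $X<0$ to every type with $v(\theta)<z$. These types have negative rents. \qed

\section{Proofs of Lemma~\ref{lem:impl} and Theorem~\ref{thm:attention}}

\subsection{Proof of Lemma~\ref{lem:impl}}

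If type $s$ takes the contract of type $\theta$ and discards optimally, she obtains
\[
U(\theta)+(s-\theta)X(\theta)+L(s,y(\theta)).
\]
Because $L\ge0$, IC implies monotonicity and the envelope formula. Given these, IC holds for $s\ge\theta$, where obedience makes $L$ zero. For $s<\theta$, it is equivalent to \eqref{eq:impl}. Obedient pairs have positive net quality, so $X\ge0$. Hence IR is equivalent to $U(0+)\ge0$, and prices are highest when $U(0+)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:attention}}

\paragraph{Part 1.}
Take obedient mechanisms, priced as in Lemma~\ref{lem:impl}, whose revenues approach the supremum. The functions $(y,T)$ are uniformly bounded. By weak compactness in $L^2(F)$ and Mazur's lemma, some sequence of convex combinations of ever later terms converges $F$-almost everywhere. Obedience, IC, IR, and revenue are linear in $(y,T)$. So the limit attains the supremum and satisfies the constraints on a set of full measure. Extend it to the remaining types as described in the model, and delete the pairs that they discard.

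Now suppose that a plan contains $(i,j)$ and $(i',j')$ with $q_i<q_{i'}$ and $d_j>d_{j'}$. Exchange $j$ and $j'$. The two new net qualities lie between the old ones and have the same sum. Thus $X$, $R$, $N$, and obedience are preserved. Moreover, $L(s,\cdot)$ weakly falls for every $s$, because $(a-sx)^+$ is convex in $x$. Each exchange strictly raises the sum of $q_id_j$ over the plan, so finitely many exchanges sort it. Replace every plan by a sorted version. By Lemma~\ref{lem:impl}, the same prices still implement the allocation.

\paragraph{Three Facts about (P).}
Put $X_0=0$, $\Delta_l=X_l-X_{l-1}$, and $G_k(s)=\sum_{l\le k}(\theta_l-s)^+\Delta_l$. Summation by parts shows that the right side of \eqref{eq:C} is $G_k(\theta_h)$, and that $T_k=\sum_{l\le k}\theta_l\Delta_l-aN_k$. Every feasible point of (P) satisfies
\begin{equation}\label{eq:alls}
L(s,y^k)\le G_k(s)\qquad\text{for all $s\ge0$ and all $k$.}
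\end{equation}
Indeed, both sides vanish for $s\ge\theta_k$. Between consecutive types, the left side is convex and the right side is affine. Below $\theta_1$, the right side has slope $-X_k$ and the left side has slope at least $-X_k$.

\smallskip
\emph{(a) For any obedient mechanism, the vectors $y^k=y(\theta_k)$ are feasible in (P), and $T(\theta_k)\le T_k$.} This follows from Lemma~\ref{lem:impl}, because $X\ge0$ everywhere and $X\ge X_l$ on $[\theta_l,\theta_{l+1}]$.

\smallskip
\emph{(b) Given a feasible point, offer the contracts $(y^k,T_k)$ and the empty contract. Every $s\in[\theta_k,\theta_{k+1}]$, where $\theta_{K+1}=1$, finds it optimal to take contract $k$ and consume all of it. Every $s\le\theta_1$ finds the empty contract optimal.} By \eqref{eq:alls}, the payoff of any type $s$ from contract $k$ is
\[
\sum_{l\le k}(s-\theta_l)\Delta_l+L(s,y^k)\le\sum_{l\le k}(s-\theta_l)^+\Delta_l\le\sum_{l\le K}(s-\theta_l)^+\Delta_l .
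\]
The last expression does not depend on $k$, is nonnegative, and vanishes for $s\le\theta_1$. Both inequalities are equalities for $s\in[\theta_k,\theta_{k+1}]$.

\smallskip
\emph{(c) Raising the types, while keeping their order and weights, weakly raises the value of (P).} Keep the vectors $y^k$. They remain obedient, and every $G_k(s)$ and $T_k$ weakly rises. So \eqref{eq:alls} still holds, and it implies \eqref{eq:C} at the new types.

\paragraph{Part 2.}
By (a) and (b), the lotteries are part of an optimal mechanism if and only if they solve (P), and the prices are then $T_k$. Since the types are distinct, \eqref{eq:C} with $h=k-1$ implies $X_{k-1}\le X_k$, so monotonicity is redundant. Attach multipliers $\mu_{hk}$ to \eqref{eq:C} and collect the terms in each $y^k$. The Lagrangian is
\[
\sum_kf_k\sum_ey^k_e\,[\,r_e+\psi_k(x_e)\,].
\]
By linear programming duality, a feasible point is optimal if and only if it maximizes the Lagrangian over obedient lotteries for some $\mu\ge0$ that satisfies complementary slackness. A lottery maximizes a linear function if and only if every plan in its support does.

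\paragraph{Part 3.}
Let $Q(\omega)=\inf\{\theta:F(\theta)\ge\omega\}$. Let $V_K$ be the value of (P) with types $\theta_k=Q(k/K)$ and equal weights. The revenue of any mechanism is the average, over $\omega\in(0,1/K]$, of its mean revenue from the $K$ types $Q((k-1)/K+\omega)$. The $k$-th of these types is at most $\theta_k$. By (a) and (c), revenue is therefore at most $V_K$.

Conversely, take a solution of (P). Give the empty contract to the quantiles in $(0,1/K]$. For $1\le k<K$, give contract $k$ to the quantiles in $(k/K,(k+1)/K]$, whose types lie in $[\theta_k,\theta_{k+1}]$. By (b), everyone receives a favorite contract. An atom of $F$ that meets several cells receives the corresponding mixture, at the average price. Revenue is $V_K-(T_K+R_K)/K$, and $T_K+R_K\le\sum_iq_i+\sum_jr_j$. \qed

\section{Proofs of Propositions~\ref{prop:hard} and \ref{prop:round}}

\subsection{Proof of Proposition~\ref{prop:hard}}

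We reduce from \textsc{Partition}: given positive integers, decide whether some subset has exactly half of their total. This problem is NP-complete \citep{Karp}. For a set $S$ of ads, write $d(S)=\sum_{j\in S}d_j$.

\paragraph{Part 1.}
Scale the numbers to $d_1,\dots,d_n$ with total $2$. Take $n$ ads with nuisance $d_j$ and revenue $d_j/2$, and $n$ items of quality $1/n$. The greedy plan has $(X,R)=(-1,1)$ for $0<\lambda<1/2$ and $(X,R)=(1,0)$ for $\lambda>1/2$. Since $\pi^-(c)=0$ for $c\le0$, the optimal revenue \eqref{eq:value} is $5/8$, as in Example~\ref{ex:pay}. Take this as the target.

If $d(S)=1$, the plan with all items and the ads in $S$ has $(X,R)=(0,1/2)$. It can replace the free rung, so a deterministic mechanism earns $5/8$.

Conversely, a mechanism that earns $5/8$ makes the bounds in Appendix~\ref{app:price} tight. So $m(w)=3/4$ for almost all $w\in(0,1)$, $m(w)=1/4$ for almost all $w\in(-1,0)$, and $R=\Phi(X)$ for almost all types. Almost every type in $(1/4,3/4)$ then has $(X,R)=(0,1/2)$. If the mechanism is deterministic, the ads of such a type have $d(S)=1$.

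\paragraph{Part 2.}
Add to the \textsc{Partition} instance forty copies of its total. Any solution must split these copies evenly, so the answer is unchanged. After scaling, we have $d_1,\dots,d_n\in(0,1]$ with total $40$.

Let $a=3$. There is one item of quality $20$, and there are $n$ items of quality $16$. There is one \emph{heavy} ad with $r=d=16$, and there are $n$ \emph{light} ads with nuisance $d_j$ and revenue $3d_j/5$. Condition \eqref{NQ} holds. Pairs without the heavy ad have net quality at least $15$, so they are obedient for all $\theta\ge1/5$. The heavy ad is obedient only with the best item, and only for $\theta\ge3/4$.

By Lemma~\ref{lem:impl}, the highest revenue from an implementable obedient rule is
\[
\int_0^1[(2\theta-1)X(\theta)+R(\theta)-3N(\theta)]\dd\theta .
\]
Let $V$ be the integral of the pointwise maximum of the integrand over obedient plans. That maximum is piecewise linear with $O(n)$ pieces, which are found by sorting, so $V$ is a rational number computable in polynomial time. Let $\gamma(\theta)\ge0$ be a rule's shortfall from the pointwise maximum. Take $V-1/20$ as the target, so that the question is whether $\int\gamma\le1/20$ is attainable.

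For $\theta\le1/2$, the empty plan attains the maximum. For $\theta\ge5/8$, each item contributes at least $1$ to the integrand, light ad $j$ contributes $2(4/5-\theta)d_j$, and the heavy ad contributes $32(1-\theta)$. There are enough items to carry all the ads. Let $X^0=16n-20$ be the net quality of all items with all light ads.

\smallskip
\emph{Suppose $d(S)=20$.} Give each type below $3/4$ a pointwise maximizer. Give types in $[3/4,4/5)$ all items, the heavy ad, and the light ads outside $S$. Give higher types all items and only the heavy ad.

Then $X=0$ up to $1/2$. On $(1/2,3/4)$ the set of obedient plans is constant, so $X$ is nondecreasing there, and it reaches $X^0$. On the last two intervals it equals $X^0+4$ and $X^0+24$. For $s\ge1/2$, the left side of \eqref{eq:impl} is $4(3/4-s)^+$ if $\theta\ge3/4$ and zero otherwise, so the jump of $4$ at $3/4$ ensures \eqref{eq:impl}. As $s$ falls below $1/2$, the right side grows at rate $X(\theta)$ and the left side grows no faster. The rule is thus implementable, and
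\[
\int\gamma=20\int_{3/4}^{4/5}2(4/5-\theta)\dd\theta=\frac1{20}.
\]

\emph{Conversely, suppose an implementable, deterministic, obedient rule has $\int\gamma\le1/20$.} If $X(7/10)<X^0$, every type in $[5/8,7/10]$ lacks an item, so $\int\gamma\ge3/40>1/20$. Hence $X\ge X^0$ on $[7/10,1]$. For a type $\theta$ who sees the heavy ad, \eqref{eq:impl} at $s=7/10$ then gives
\[
1/5\le(\theta-7/10)\,(X(\theta)-X^0).
\]
Let $3/4+\varepsilon$ be the infimum of such types in $[3/4,4/5]$, with $\varepsilon=1/20$ if there are none. By monotonicity, every $\theta\in(3/4+\varepsilon,4/5)$ has
\[
X(\theta)-X^0\ge\frac4{1+20\varepsilon}\ge4-80\varepsilon .
\]
If such a type sees the heavy ad and $S$ is the set of light ads that she does not see, then $X(\theta)\le X^0-16+d(S)$. Therefore
\begin{equation}\label{eq:short}
\gamma(\theta)\ge2(4/5-\theta)\,d(S)\ge2(4/5-\theta)(20-80\varepsilon).
\end{equation}
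A type in $[3/4,4/5]$ who does not see the heavy ad has $\gamma(\theta)\ge32/5$. This strictly exceeds the right side of \eqref{eq:short}, which is at most $2$. It follows that
\[
\frac1{20}\ge\int\gamma\ge\frac{32}5\varepsilon+\Big(\frac1{20}-\varepsilon\Big)^2(20-80\varepsilon)\ge\frac1{20}+\frac{21}5\varepsilon .
\]
So $\varepsilon=0$, and almost every type in $(3/4,4/5)$ sees the heavy ad and satisfies \eqref{eq:short} with equality. For any such type, $d(S)=20$. \qed

\subsection{Proof of Proposition~\ref{prop:round}}

If $z=-\infty$, the optimal mechanism is already deterministic. Otherwise, let $M^-$ and $M^+$ be the rungs just below and above the free rung. Both maximize $zX+R$, and among all maximizers they have the least and the greatest $X$.

Represent $\emptyset$ by a private dummy ad for each item, so that plans are matchings in a bipartite graph. The symmetric difference of $M^-$ and $M^+$ consists of disjoint alternating paths and cycles. Switching any one of them in $M^-$ cannot raise $zX+R$, and switching all of them leaves it unchanged. So each switch leaves it unchanged.

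Make the switches one at a time, and let $M$ be the first plan with $X(M)\ge0$. The last switch changes the sets of items and ads only at the two ends of a path. It exchanges two items, exchanges two ads, or adds or removes one item and one ad. Hence it raises $X$ by some $\Delta$ with $X(M)<\Delta\le\beta$, and it changes $R$ by $-z\Delta$ with $|z\Delta|\le\beta$.

In the mechanism of Lemma~\ref{lem:price}, split the first upgrade at $M$. Sell the part below $M$ at the unit price $p=\max\{p^-(z),0\}$ to all types $\theta>p$. Since $p^-(z)\le p\le p^+(z)$, unit prices remain nondecreasing, so IC and IR hold. Any type $\theta\le p$ takes a downgrade. No type stays on the free rung, and the mechanism is deterministic.

The loss of revenue is $X(M)\,[\pi^+(z)-(p-z)\Pr(\theta>p)]$. We have $(z-p)\Pr(\theta>p)\le z$: this is clear if $z\ge0$, and if $z<0$ then $p=0$ and the probability is one. Also, $\pi^+(z)\le(1-z)^+$. The loss is therefore at most $X(M)\max\{1,z\}\le\beta$. \qed

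\end{document}
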